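\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pt}[1]{\vspace{4mm}{\bf\underline{#1.}}\ }
\newcommand{\cor}[1]{\medskip\underline{{\bf Corollary #1.}}\ }
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\bf CAN SHORT-RANGE ACTION UNDERLIE QUANTUM MECHANICS
WITHOUT A SUPERLUMINAL TELEGRAPH?}

\begin{center}{\bf Abstract}\end{center}

Theories that carry quantum correlations through real space at a
finite superluminal speed are analyzed. Each such theory is known to
violate some no-signalling condition, but the known proofs let the
theory decide what form the signal takes. We show that one apparatus,
with one encoder and one decoder, is a reliable faster-than-light
telegraph in all these theories at once. It delivers $k$ bits with
error probability $\delta$ using $O(k+\log(1/\delta))$ copies of an
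explicit three-party state. The copies are not assumed to behave
independently, and only bounds on the speed and on the motion of the
preferred frame are needed. The basis is a test with two settings per
party in which the sign of the receivers' CHSH value is the sender's
bit. We also treat theories that agree with quantum mechanics only up
to statistical distance $\varepsilon$. With $R$ simultaneous receivers,
signalling can be forced exactly when $\varepsilon<1-1/R$, and the best
guaranteed probability of delivering a long message tends to
$1-\varepsilon$ as $R$ grows.

\bigskip
{\bf Key words:} quantum mechanics, short-range action, hidden
influences, signalling

\medskip
{\bf PACS:} 03.65.Ta Foundations of quantum mechanics; 03.65.Ud
Entanglement and quantum nonlocality

\newpage
\begin{flushright}\footnotesize
\dots correlations cry out for explanation.\\
J. S. Bell, {\it Bertlmann's socks and the nature of reality}
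\end{flushright}

\section{Introduction}

John Bell showed that common causes alone cannot explain quantum
correlations [1]. One may then look for something that travels between
the particles. Krasnoholovets [2] counted long-range action among the
conceptual difficulties of quantum mechanics and called for a theory in
real space with short-range action. His main claim was that the force
introduced by such a theory appears on the macroscopic scale and can be
shown in a simple test. He supported it with a particular model of
carriers, called inertons, and with reports of resonator measurements.
We neither use nor vouch for these. We ask what can be proved about the
macroscopic effect of {\it any} carriers of finite speed $v$.

Carriers no faster than light are excluded by Bell experiments [3].
Faster carriers in a preferred frame were proposed by Eberhard [4], and
two-party experiments can only bound their speed from below [5].
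Scarani and Gisin [6] noticed that with more parties such carriers may
allow signalling. Coretti, H\"anggi and Wolf [7] gave an argument that
uses correlations stronger than quantum ones. Bancal et al.\ [8] then
proved, with four parties and quantum correlations, that every
finite-speed theory signals. Barnea et al.\ [9] reduced the number of
parties to three, giving three settings to the early party. The
argument was extended to other models in Ref.\ [10]. Recently Li, Hu,
Deng and Scarani [11] found four- and five-party versions that tolerate
much more noise, and asked how this tolerance depends on the number of
parties, settings and outcomes.

The theorems of Refs.\ [8--11] say that at least one of several
no-signalling equalities fails. They do not tell the sender how to
write a message or the receiver how to read it. Here we supply both,
independently of the theory, with exponentially small error and at a
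positive rate (Corollaries 7 and 8). We then determine how far a theory
must depart from quantum mechanics to escape (Corollary 9). The new
ingredient is Corollary 4.

\section{Consequences of the short-range concept}

\pt{1} We first fix the class of theories, following Ref.\ [8]. The
speed of light is $1$. A theory has a preferred inertial frame and a
speed $1<v<\infty$. For distinct events we write $e\prec f$ if
$|{\bf r}_f-{\bf r}_e|\le v(t_f-t_e)$ in that frame. This is a partial
order. We write $e\sim f$, and call the events unrelated, if neither
precedes the other. A chain is a totally ordered set of events.

An experiment consists of a finite set of events and a quantum state,
distributed beforehand, with one subsystem for each event. At each
event a setting is chosen freely, and ``do not measure'' is always an
allowed setting. The theory assigns to every experiment a model with
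two properties.
\begin{itemize}
\item[(S)] {\it Short-range action.} There is a random variable
$\lambda$, independent of the settings, such that the outcome at each
event $f$ is a function of $\lambda$, the setting at $f$, and the
settings at the events $e\prec f$.
\item[(Q)] {\it Agreement when the carriers arrive in time.} If the
events at which a measurement is made form a chain, the outcomes obey
the Born rule.
\end{itemize}
The variable $\lambda$ includes the initial state of any medium and all
randomness in its dynamics. Dependence on earlier outcomes is allowed,
since these are functions of $\lambda$ and earlier settings. Theories
obeying (S) and (Q) exist [8, Appendix A].

Call a chain {\it closed} if it contains every event of the experiment
that precedes one of its members. By (S), switching off all
measurements outside a closed chain does not change the outcomes on it.
After this switch (Q) applies. This observation is from Ref.\ [8].

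\cor{1} The outcomes on a closed chain obey the Born rule, whatever is
measured elsewhere.

\pt{2} Take a sender $A$ and two receivers $B,C$ with
\begin{equation}\label{geo}
A\prec B,\qquad A\prec C,\qquad B\sim C .
\end{equation}
Their settings are $x,y,z$ and their outcomes are $a,b,c$. Corollary 1
fixes the statistics of the pairs $AB$ and $AC$. It does not fix those
of $BC$, which are all that the receivers see.

Call two settings of $A$ {\it confusable} if some model obeying (S) and
(Q) gives the same distribution $P(b,c|y,z)$ for both. A proof that
three settings cannot all give the same distribution leaves open that
every two of them are confusable. In that case repetition is useless.
Given two strings of settings on $n$ copies, choose for each copy a
model that confuses the two entries. The product of these models obeys
(S) and (Q) and makes the two strings indistinguishable.

\cor{2} A telegraph that encodes messages as strings of settings on
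copies of an experiment (\ref{geo}) can work in all theories only if
two of the settings are not confusable.

\medskip
Barnea et al.\ [9] examined several scenarios with two settings for the
early party and found no quantum violation in any of them.

\pt{3} We now construct two such settings. Each receiver holds a qubit.
With $X,Y,Z$ the Pauli matrices, their $\pm1$-valued observables are
\[
B_0=Z,\qquad B_1=X,\qquad C_z=\frac{40Z+(-1)^z\,9X}{41}\quad(z=0,1).
\]
Nearly collinear axes at one receiver also occur in the numerical
example of Ref.\ [9]. Define five unnormalized vectors, with the qubit
of $B$ written first:
\begin{align*}
\phi_0&=7\,(\ket{01}-\ket{10}),\\
\phi_{1,2}&=\tfrac1{\sqrt2}\big[13\ket{00}+\ket{11}
             \pm(3\ket{01}+12\ket{10})\big],\\
\phi_3&=\sqrt{24}\,\ket{00},\qquad \phi_4=\sqrt{57}\,\ket{11}.
\end{align*}
Their squared norms add up to $502$. The sender holds a five-level
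system, and the shared state is
\[
\Psi=\frac1{\sqrt{502}}\sum_{a=0}^4\ket a\otimes\phi_a .
\]
In the basis $00,01,10,11$ the receivers' reduced state $\rho$ is given
by
\begin{equation}\label{rho}
502\,\rho=\begin{pmatrix}193&0&0&13\\0&58&-13&0\\
0&-13&193&0\\13&0&0&58\end{pmatrix}
=I\otimes\begin{pmatrix}193&0\\0&58\end{pmatrix}-13\,Y\otimes Y .
\end{equation}
It commutes with $Y_B=Y\otimes I$. So $\Psi$ and $Y_B\Psi$ purify the
same state, and there is a unitary $U$ on the sender's system with
$U\Psi=Y_B\Psi$ [12]. For the setting $x\in\{0,1\}$ the sender applies
$U^x$ and measures in the basis $\ket a$. The outcome $a$ leaves the
receivers with the unnormalized vector $Y_B^x\phi_a/\sqrt{502}$.

The matrix $Y$ anticommutes with $B_0$ and $B_1$. Also
${\rm tr}\,B_y={\rm tr}\,YB_y=0$, so (\ref{rho}) gives
${\rm tr}\,\rho\,(B_y\otimes C_z)=0$.

\cor{3} The Born distribution of $(a,(-1)^xb,c)$ does not depend on
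$x$, and the Born mean of $bc$ is zero for all settings.

\medskip
Signalling by a remote choice between two ensembles of one density
matrix is Gisin's idea [13]. Ramanathan et al.\ [14] recently applied
it to maps that change the correlations of a quantum state. We do not
assume that the receivers' joint statistics come from any quantum
state.

\pt{4} Consider any theory in the geometry (\ref{geo}), and let $y,z$
be independent fair bits. Define the score
\[
w=(-1)^{x+yz}\,bc .
\]
Its mean is $(-1)^xS_x/4$, where
$S_x=\sum_{y,z}(-1)^{yz}\,\E[bc\,|\,x,y,z]$ is the receivers' CHSH
value [15]. Put
\[
\tau_0=0,\quad \tau_1=1,\quad \tau_2=(-1)^y,\quad
\tau_3=(-1)^{yz},\quad \tau_4=-(-1)^{yz},
\]
and define
\begin{gather*}
\xi=\tau_a(-1)^xb-1+\tfrac12{\bf 1}_{a=0},\qquad
\zeta=\tau_a(-1)^{yz}c,\\
\kappa=(w+\tfrac12)\,{\bf 1}_{a=0}.
\end{gather*}
Then $\xi\in[-2,0]$ and $\zeta\in[-1,1]$, and in every run
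\begin{equation}\label{key}
w\ge\xi+\zeta+\kappa .
\end{equation}
For $a=0$ this is an equality. For $a\ne0$ it is the expansion of
\[
\big(1-\tau_a(-1)^xb\big)\big(1-\tau_a(-1)^{yz}c\big)\ge0 .
\]

Fix $\lambda$ and $x$. By (S), $a$ is then fixed, $b$ depends only on
$y$, and $c$ depends only on $z$. The product of the four values of $w$
is $-1$, so at least one of them is $+1$ and their average is at least
$-1/2$. This is the CHSH inequality, and it gives $\E\kappa\ge0$.

The variable $\xi$ does not involve $c$, and $\zeta$ does not involve
$b$. By Corollaries 1 and 3 their means are the Born means for $x=0$.
The values $\langle\phi_a|O|\phi_a\rangle$ are as follows.
\[
\begin{array}{c|ccccc}
a&O=I&B_0&B_1&C_0&C_1\\ \hline
0&98&0&0&0&0\\
1&323/2&33/2&159&159&5601/41\\
2&323/2&33/2&-159&5601/41&159\\
3&24&24&0&960/41&960/41\\
4&57&-57&0&-2280/41&-2280/41
\end{array}
\]
For $a=1,2,3,4$ in turn, averaging over $y,z$ gives
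\begin{align*}
\tau_aB_y&\ \to\ \tfrac12(B_0+B_1),\ \ \tfrac12(B_0-B_1),\ \
                 \tfrac12B_0,\ \ -\tfrac12B_0,\\
\tau_a(-1)^{yz}C_z&\ \to\ \tfrac12C_0,\ \ \tfrac12C_1,\ \
                 \tfrac12(C_0+C_1),\ \ -\tfrac12(C_0+C_1).
\end{align*}
Therefore
\[
502\,\E\xi=\frac{351+24+57}2-502+49=-237,\qquad
502\,\E\zeta=159+\frac{3240}{41},
\]
and the sum of the two means is positive:
\begin{equation}\label{gamma}
\gamma:=\E\xi+\E\zeta=\frac{42}{41\cdot502}
=\frac{21}{10291}>\frac1{500}.
\end{equation}
By (\ref{key}), $\E w\ge\gamma$.

\cor{4} In the geometry (\ref{geo}), every theory obeying (S) and (Q)
gives
\[
S_0\ge\frac{84}{10291},\qquad S_1\le-\frac{84}{10291}.
\]
The sign of the receivers' CHSH value reveals the sender's bit. Quantum
mechanics gives $S_0=S_1=0$.

\pt{5} A bias in the mean is not yet a reliable signal. When many
copies are measured together, a theory may correlate them, and each
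outcome at $B$ may depend on all the settings at $B$. We need a tail
bound for the sum of the variables $\kappa$. It is a special case of
Rao's concentration bound [16] for parallel repetition [17]. We include
a proof along the same lines to fix the constants.

Let $y,z$ be independent and uniform in $\{0,1\}^N$. Let $b(y)$ and
$c(z)$ be any functions with values in $\{\pm1\}^N$, and put
$w_i=(-1)^{y_iz_i}b_ic_i$. Fix $J\subseteq\{1,\dots,N\}$ and
$0<\theta\le1/2$. Set $G_i=(1-w_i)/2$ for $i\in J$ and $G_i=3/4$
otherwise, and let $\bar G$ be the average of the $G_i$. Put
\[
\alpha=\theta/2,\qquad \mu=\tfrac34+\tfrac\alpha2,\qquad
T=\lfloor\alpha^2N/17\rfloor .
\]
Draw independent uniform indices $i_1,\dots,i_T$, and let
$F_s=\E[G_{i_1}\cdots G_{i_s}]$. Then $F_0=1$ and $F_T=\E\,\bar G^T$.

Fix $i_1,\dots,i_{s-1}$. The values of $(y_i,b_i)$ at these indices
divide the set of all $y$ into at most $4^{s-1}$ cells, and likewise
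for $z$. Call a cell small if its probability is below $8^{-T}$. The
probability that $y$ or $z$ lies in a small cell is at most
$2\cdot4^{s-1}8^{-T}$.

Condition on a pair of cells that are not small. The product
$G_{i_1}\cdots G_{i_{s-1}}$ is then constant. The strings $y,z$ remain
independent, and each has entropy at least $N\ln2-T\ln8$. Let
$d_i=|P(y_i=0)-\frac12|$, and define $d_i'$ likewise for $z$.
Subadditivity of entropy and Pinsker's inequality give
$2\sum_id_i^2\le T\ln8$. Hence
\[
\frac1N\sum_id_i\le\sqrt{\frac{T\ln8}{2N}}\le\frac\alpha4 ,
\]
and the same holds for $d_i'$. The pair $(y_i,b_i)$ is independent of
$(z_i,c_i)$, so $P(b_i,c_i|y_i,z_i)$ factorizes; conditionals on null
events may be chosen arbitrarily. With uniform $(y_i,z_i)$ the CHSH
inequality would give $P(w_i=-1)\le3/4$. The actual law of $(y_i,z_i)$
is within $d_i+d_i'$ of uniform in total variation. So the conditional
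mean of $G_{i_s}$ is at most $\mu$.

It follows that $F_s\le\mu F_{s-1}+2\cdot4^{s-1}8^{-T}$, whence
$F_T\le\mu^T+2^{-T}\le2\mu^T$. By Markov's inequality,
\[
P\big(\bar G\ge\tfrac34+\alpha\big)
\le2\Big(\frac{\mu}{3/4+\alpha}\Big)^T
\le2e^{-\alpha T/2}\le3e^{-\alpha^3N/34}.
\]
Finally, $\sum_{i\in J}(w_i+\frac12)=2N(\frac34-\bar G)$.

\cor{5} For all such $b$, $c$, $J$ and $\theta$,
\[
P\Big(\sum_{i\in J}(w_i+\tfrac12)\le-\theta N\Big)
\le3e^{-\theta^3N/272}.
\]

\pt{6} We can now write and read a message of $k\ge1$ bits. Put
\begin{equation}\label{Delta}
\theta=\frac1{2000},\qquad \eta=10^{-13},\qquad \Delta=2^ke^{-\eta n},
\end{equation}
and take $n$ so large that $\Delta<1$. Note that $\gamma>4\theta$ and
$\eta<\theta^3/1088<\theta^2/8$. We use Hoeffding's inequality [18]: a
sum of $N$ independent variables, each confined to an interval of
length $2$, deviates from its mean by $sN$ or more in a given direction
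with probability at most $e^{-s^2N/2}$.

In particular, a Hamming ball of radius $n/4$ holds at most a fraction
$e^{-n/8}$ of $\{0,1\}^n$. The usual greedy choice therefore gives
$2^k$ code words $x(m)$, one for each message $m$, any two of which
differ on a set $D(m,m')$ of at least $n/4$ positions.

A {\it block} consists of $n$ copies of $\Psi$. To send $m$, the sender
uses the setting $x_i(m)$ on copy $i$. The receivers use independent
fair settings $y_i,z_i$, pool their data, and compute
\[
W(m',m'')=\sum_{i\in D(m',m'')}(-1)^{x_i(m')+y_iz_i}\,b_ic_i .
\]
The block {\it reads} $m'$ if $W(m',m'')>\theta|D(m',m'')|$ for all
$m''\ne m'$. Since $W$ is antisymmetric, at most one message is read.
If none is, the block is {\it blank}. The sender's outcomes are not
used.

Let $m$ be the message sent, and let $\bar\xi,\bar\zeta$ be the Born
means found in point 4. Define three conditions, each required for all
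the sets $D=D(m,m')$ with $m'\ne m$:
\begin{gather*}
E_B:\ \sum_{i\in D}(\xi_i-\bar\xi)>-\theta|D|,\qquad
E_C:\ \sum_{i\in D}(\zeta_i-\bar\zeta)>-\theta|D|,\\
E_0:\ \sum_{i\in D}\kappa_i>-\theta|D| .
\end{gather*}
If all three hold, (\ref{key}) gives
$W(m,m')>(\gamma-3\theta)|D|>\theta|D|$, so the block reads $m$.

If the strings $(a,b)$ obey the Born rule, the $\xi_i$ are independent.
Hoeffding's inequality and a union bound over $m'$ show that $E_B$
fails with probability at most $2^ke^{-\theta^2n/8}\le\Delta$. The same
argument applies to $E_C$.

Next suppose that the block is measured at events satisfying
(\ref{geo}). Fix $\lambda$ and all settings in the experiment except
$y_i,z_i$ for $i\in D$. By (S) the set $J=\{i\in D:a_i=0\}$ is fixed,
and each receiver's outcomes depend only on that receiver's remaining
settings. Corollary 5 applies with $N=|D|$, the sign $(-1)^{x_i}$ being
absorbed into $b_i$. So $E_0$ fails with probability at most
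$3\cdot2^ke^{-\theta^3n/1088}\le3\Delta$.

If instead $(b,c)$ obey the Born rule, each $W$ is a sum of independent
signs of mean zero, by Corollary 3. Any given message is then read with
probability at most $e^{-\theta^2n/8}$.

\cor{6} The following hold for a block, also when it is part of a
larger experiment with independent receiver settings.
\begin{itemize}
\item[(i)] If $E_B$, $E_C$ and $E_0$ hold, the block reads the message
sent.
\item[(ii)] If $(a,b)$ obey the Born rule for all settings, $E_B$ fails
with probability at most $\Delta$. The same is true of $(a,c)$ and
$E_C$.
\item[(iii)] Under (S) and (\ref{geo}), $E_0$ fails with probability at
most $3\Delta$.
\item[(iv)] If $(b,c)$ obey the Born rule for all settings, the block
is blank with probability at least $1-\Delta$.
\end{itemize}

\section{Quantum mechanical telegraph}

\pt{7} A change in joint statistics is a faster-than-light signal only
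if the data can be pooled outside the sender's light cone [8,19].
Suppose first that the apparatus is at rest in the preferred frame and
that $v\ge v_0$ for a known $v_0>1$. As in Ref.\ [9], we put the
receivers close together and the sender far away.

Let $B$ and $C$ measure one block at time $0$, a unit distance apart.
Let $A$ be at distance $L$ from both and measure at time $-L/v_0$. Then
(\ref{geo}) holds for every finite $v\ge v_0$. Light brings the data of
$C$ to $B$ at time $1$. The message has then travelled at speed
$L/(L/v_0+1)$, which tends to $v_0$ as $L$ grows. A fixed decoding time
does not change this limit. Corollaries 1 and 6 bound the error by
$\Delta+\Delta+3\Delta$.

\cor{7} Let $1<u<v_0$. One apparatus at rest in the preferred frame,
with three measurement events and $n$ copies of $\Psi$, has the
following property. In every theory obeying (S) and (Q) with
$v\ge v_0$, it delivers every $k$-bit message at a speed above $u$,
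with error probability at most $5\cdot2^ke^{-\eta n}$.

\medskip
Two events cannot suffice, because a lone receiver lies on a closed
chain and sees Born statistics. Nor can the error of this experiment
fall faster than exponentially in $n$. Fix one pair of setting strings
for the receivers. A model may draw the outcomes for this pair jointly
from the Born distribution conditioned on $(x,a)$, and draw the
outcomes for all other strings from their conditional marginals. It
obeys (S) and (Q). With probability $4^{-n}$ the fixed pair is chosen,
and the receivers' data are then independent of the message.

\pt{8} The preferred frame need not be known. Ways of covering many
frames in tests of hidden influences are discussed in Refs.\ [5,8].
Here we must also keep the badly timed measurements from producing a
false message.

Suppose that $v_0\le v\le V$, and that the preferred frame moves
through the laboratory with an unknown velocity ${\bf p}$ of magnitude
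$p\le\beta<1$. Put $K=(v^2-1)/(1-p^2)$. By the Lorentz transformation
of time and the invariance of the interval, two events with laboratory
separation $(t,{\bf r})$ are related exactly when
\begin{equation}\label{cone}
|{\bf r}|^2-t^2\le K\,(t-{\bf p}\cdot{\bf r})^2 .
\end{equation}
The sign of $t-{\bf p}\cdot{\bf r}$ gives their order. The number
$u_1=(v+p)/(1+vp)$ satisfies $pu_1<1$ and $u_1^2-1=K(1-pu_1)^2$. So
every separation with $t>0$ and $|{\bf r}|\le u_1t$ points to the
future in the order $\prec$. Since $u_1$ increases with $v$ and
decreases with $p$,
\[
u_1\ge u_0:=\frac{v_0+\beta}{1+v_0\beta}>1 .
\]

Choose an integer $M>V/(1-\beta^2)$ and use $M$ blocks, all carrying
the same message. The receiver $C$ measures all the blocks at the
origin at time $0$. The receiver $B$ sits at a unit vector ${\bf e}$
and measures block $j$ at time $-1+2j/M$, for $j=1,\dots,M$. Call this
event $B^j$, so that $B^1\prec\dots\prec B^M$. The sender is at
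distance $L$ from both receivers and measures at time $-1-L/u_0$. Thus
$A$ precedes all the other events. The data are pooled at $B$ at time
$1$, and the output is the reading of the {\it first} block that is not
blank.

Write $p_e={\bf p}\cdot{\bf e}$. By (\ref{cone}), the event
$(t,{\bf e})$ is unrelated to $C$ exactly when $1-t^2>K(t-p_e)^2$.
These times form an open subinterval of $(-1,1)$ of length
\[
\frac{2\sqrt{K+1-Kp_e^2}}{K+1}\ge2\sqrt{\frac{1-\beta^2}{K+1}}
\ge\frac{2(1-\beta^2)}V>\frac2M ,
\]
where we used $K+1\le V^2/(1-\beta^2)$. So some $B^l$ is unrelated to
$C$.

Let $j\le l$ be the first index for which $B^j$ does not precede $C$.
Then $B^j\sim C$, since $C\prec B^j$ would imply $C\prec B^l$. Both
\[
A\prec B^1\prec\dots\prec B^{j-1}\prec C
\qquad\mbox{and}\qquad
A\prec B^1\prec\dots\prec B^j
\]
are closed chains. The first contains all measurements on blocks
$1,\dots,j-1$. By Corollaries 1 and 6(iv), each of these blocks is
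blank with probability at least $1-\Delta$. For block $j$ the two
chains supply the hypotheses of Corollary 6(ii), and (\ref{geo}) holds.
So block $j$ reads the message with probability at least $1-5\Delta$.
Later blocks then do not affect the output.

\cor{8} Let $1<v_0\le V$, $0\le\beta<1$ and $1<u<u_0$. One apparatus
delivers every $k$-bit message at a laboratory speed above $u$, with
error probability at most $(M+4)\,2^ke^{-\eta n}$. It does so in every
theory obeying (S) and (Q) with $v_0\le v\le V$ whose preferred frame
moves at speed at most $\beta$, in any direction.

\pt{9} A theory might try to escape by reproducing quantum mechanics
only roughly. Replace (Q) by a weaker condition.
\begin{itemize}
\item[(Q$_\varepsilon$)] If the measured events form a chain, then for
all settings the law of the outcomes is within total variation distance
$\varepsilon$ of the Born law.
\end{itemize}
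The proof of Corollary 1 gives the same bound on every closed chain.

Call an experiment an $R$-{\it star} if one sender precedes $R\ge2$
mutually unrelated receivers. As in point 7, we realize it by
simultaneous measurements in the preferred frame with a distant sender,
so that the pooled data arrive faster than light. Give every pair of
receivers its own block, and send the same message in all blocks.

Each receiver has $R-1$ conditions of the form $E_B$ or $E_C$. Given
the settings, they depend only on the outcomes of that receiver and the
sender, who form a closed chain. By (Q$_\varepsilon$) and Corollary
6(ii), they all hold with probability at least
$1-\varepsilon-(R-1)\Delta$. Call a receiver {\it good} if they all
hold and if, in addition, $E_0$ holds in all $\binom R2$ blocks. By
Corollary 6(iii), the number $g$ of good receivers satisfies
\begin{equation}\label{good}
\E g\ge Rq,\qquad q:=1-\varepsilon-2R^2\Delta .
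\end{equation}
Every pair of good receivers reads the true message.

{\it The threshold.} Suppose $\varepsilon<1-1/R$, and fix $q_0$ with
$1/R<q_0<1-\varepsilon$. Output the reading of a uniformly random pair.
For any $k$, a large enough $n$ gives $q\ge q_0$. By Jensen's
inequality the output is then correct with probability at least
\[
\frac{\E[g(g-1)]}{R(R-1)}\ge\frac{q_0(Rq_0-1)}{R-1}>0 .
\]
For large $k$ this exceeds $2^{-k}$, the largest average success
probability possible without a signal.

Conversely, take any $R$-star, with any state and measurements. Let
$\lambda$ select one receiver uniformly at random. The sender and that
receiver produce outcomes with their joint Born law. Every other
receiver draws independently from its own Born marginal. This model
obeys (S), and it obeys (Q$_\varepsilon$) for $\varepsilon\ge1-1/R$. It
is a mixture of products of no-signalling distributions, so it does not
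signal.

{\it The delivery probability.} Let $R\ge64$ and $h=R^{-1/3}$. For each
message $m'$ choose a largest set $H_{m'}$ of receivers in which every
pair reads $m'$. Call $m'$ a candidate if $|H_{m'}|\ge hR$. Sets for
different messages share at most one receiver. By inclusion and
exclusion, any $s$ candidates therefore satisfy
\[
\sum|H_{m'}|\le R+\binom s2 .
\]
For $s=\lceil2/h\rceil$ the left side would be at least $2R$, while the
right side is at most $(1+3h)R<2R$. So there are fewer candidates than
that, and their sets have total size at most $(1+3h)R$. Output each
candidate $m'$ with probability $|H_{m'}|/((1+3h)R)$, and otherwise
output nothing. The true message $m$ has $|H_m|\ge g$. By (\ref{good})
it is output with probability at least
\[
\frac{\E g-hR}{(1+3h)R}\ge\frac{q-h}{1+3h}\ge q-4h .
\]
This approaches $1-\varepsilon$ if we take first $R$ and then $n$
large.

For the opposite bound, take any star. Let a model follow (S) and (Q)
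with probability $1-\varepsilon$, and otherwise draw all outcomes
independently from their Born marginals. It obeys (S) and
(Q$_\varepsilon$). In the second case the receivers' data are
independent of the message. So the average success probability is at
most $1-\varepsilon+2^{-k}$.

\cor{9} Fix the preferred frame and a bound $v\ge v_0>1$.
\begin{itemize}
\item[(i)] An $R$-star that forces faster-than-light signalling in
every theory obeying (S) and (Q$_\varepsilon$) exists if and only if
$\varepsilon<1-1/R$.
\item[(ii)] For every $k$ and $\delta>0$, one star delivers every
$k$-bit message faster than light with probability at least
$1-\varepsilon-\delta$, for all $\varepsilon$ and in every such theory.
No star can guarantee more than $1-\varepsilon+2^{-k}$.
\end{itemize}

Noise that leaves the whole shared state intact with probability $\nu$
gives $\varepsilon\le1-\nu$. Thus any visibility $\nu>1/2$ suffices
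with three parties, and any $\nu>1/R$ with $R+1$ parties. For stars
with unrestricted numbers of settings and outcomes, and with deviation
measured in total variation, part (i) gives the exact dependence on the
number of parties asked about in Ref.\ [11].

\section{Concluding remarks}

The expectation of Ref.\ [2] that short-range action shows itself on
the macroscopic scale is correct for every theory obeying (S) and (Q).
The effect is a reliable telegraph that outruns light, and its design
does not depend on the nature of the carriers. Anyone who rejects such
a telegraph must give up (S), which includes the free choice of
settings, or (Q). Corollary 9 shows that a small retreat from (Q) does
not help.

Corollary 4 is the corresponding simple test, although we have performed
no experiment. The means $\E\xi$ and $\E\zeta$ can be measured
separately on the pairs $AB$ and $AC$. White noise gives
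$\E\xi+\E\zeta=-9/10$. So the conclusion survives any white-noise
fraction below $\gamma/(\gamma+9/10)$, which is about $0.23\%$ per
copy. For comparison, the three-party inequality of Ref.\ [9] has bound
$-2$, best quantum value $-2.0003$ and white-noise value $-1/6$, and so
tolerates under $0.02\%$. If one also assumes that repeated runs are
independent, a majority vote over $5\cdot10^6$ runs reads the bit with
error below $10^{-4}$, by Hoeffding's inequality.

Without that assumption the constant $\eta$ is very small, and we have
not optimized it. The visibility $1/R$ refers to noise on a state of
very large dimension. For a laboratory test with a few qubits, the
four- and five-party witnesses of Ref.\ [11], with critical
visibilities $0.8787$ and $0.8579$, remain more practical. We do not
know whether a telegraph can be built with comparable noise tolerance
per copy, or what its best rate is.

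\end{document}
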